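# Top-mass effects in Higgs-boson production beyond NNLO

Claude

*Autonomous unpublished manuscript*

**Abstract**

The exact top-quark mass dependence of Higgs-boson production in gluon fusion is known through next-to-next-to-leading order (NNLO) in QCD. We determine its dominant logarithms at N³LO and at all higher orders in the limit of collinear radiation. The mass effect that remains after rescaling the heavy-top limit with the $gg\to H$ form factor is a power correction, and we show that it factorizes without endpoint divergences. We resum it to next-to-leading logarithmic (NLL) accuracy in all partonic channels, with no expansion in $1/m_t$. The result covers the joint rapidity and transverse-momentum distribution in the generalized threshold limit, and the 0-jettiness spectrum. At the inclusive threshold the double logarithms sum to a Bessel function in the $gg$ channel and to a confluent hypergeometric function in the $qg$ channel. We reproduce the published NNLO logarithms through $1/m_t^6$ and give the two highest N³LO logarithms explicitly.

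## 1 Introduction

Gluon fusion is the largest source of Higgs bosons at the LHC. In the heavy-top limit (HTL) its cross section is known at N³LO, both inclusively [1] and differentially [2]. The full theory (FT), which keeps the top-quark loop, is one order behind. The inclusive NNLO cross section was obtained in Ref. [3], and bottom-quark effects were added in Ref. [4]. Niggetiedt and Wiesemann [5] computed the fully differential NNLO cross section and matched it to a parton shower. At N³LO, the current reference predictions use a rescaled HTL [6].

One part of the mass dependence is under control beyond NNLO. Terms that are singular for soft or collinear radiation depend on $m_t$ only through the $gg\to H$ form factor [7–9]. This is known exactly at three loops [10] and as a series in $1/m_t$ at four loops [11].

The rest of the mass dependence arises when radiation resolves the loop. Through NNLO it has been studied in the $1/m_t$ expansion [12, 13] and with dimension-seven operators [14]. Beyond NNLO we are aware only of its leading high-energy logarithms [15] and of the terms fixed by scale independence. In the collinear limit it is a power correction, and such corrections generally have endpoint divergences. Their leading logarithms have been resummed in the HTL [16, 17]. For bottom-quark loops at small transverse momentum, a bare factorization formula with endpoint divergences was given recently [18].

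In this paper we show that the top-mass effect has no such divergences, and we resum it. This carries the exact mass dependence of Refs. [3, 5] to higher orders in the collinear region. It is not a complete N³LO calculation, and we present no event generator or hadronic numbers.

Section 2 defines the observables, and Section 3 gives the amplitudes. Section 4 derives the factorization and Section 5 the resummation. The NNLO validation and the new higher-order terms are in Section 6, followed by a summary in Section 7.

## 2 Outline of the calculation

We study $pp\to H+X$ with $n_f$ massless flavours, an on-shell top mass and no top quarks in $X$. Our notation is

$$M=\frac{m_H^2}{m_t^2},\qquad a=\frac{\alpha_s(m_H)}{4\pi},\qquad \beta_0=\frac{11}{3}C_A-\frac23n_f,\qquad \gamma_g=\frac{\beta_0}{2},\qquad \gamma_q=\frac32C_F,$$

with $C_g=C_A$, $C_q=C_F$, and $\bar x=1-x$ for any momentum fraction.

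Let $r(q^2)$ be the all-order ratio of the FT and HTL $gg\to H$ amplitudes at Higgs virtuality $q^2$. It is finite and scale independent. We define the mass effect $\Delta\sigma$ by

$$d\sigma_{\rm FT}=R\,d\sigma_{\rm HTL}+d\Delta\sigma,\qquad R=|r(m_H^2)|^2 .\tag{1}$$

The first term is available at N³LO from Refs. [2, 10, 11]. We compute the second for two observables.

The first observable is the momentum distribution of the Higgs boson,

$$\frac{d\Delta\sigma}{dy_H\,dp_T^2}=\sigma_0\sum_{i,j}\int\frac{dz_1}{z_1}\frac{dz_2}{z_2}\,\Delta_{ij}(z_1,z_2,p_T^2)\,f_i\Big(\frac{x_1}{z_1}\Big)f_j\Big(\frac{x_2}{z_2}\Big).\tag{2}$$

Here $x_{1,2}=m_He^{\pm y_H}/E_{\rm cm}$, both scales are set to $m_H$, and $\sigma_0f_g(x_1)f_g(x_2)$ is the LO rapidity distribution in the FT. We take the generalized threshold limit [8], $z_1\to1$ at arbitrary $z_2=z$. It corresponds to $N\to\infty$ at fixed $\nu\ge0$ in

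$$\tilde\Delta_{ij}(N,\nu,z)=N\int d\bar z_1\,dp_T^2\;e^{-N(\bar z_1+\nu p_T^2/m_H^2)}\,\Delta_{ij},\qquad L=\ln\big(Ne^{\gamma_E}\big).\tag{3}$$

Setting $\nu=0$ gives the rapidity distribution. The partonic energy $\hat s\simeq m_H^2/z$ may lie on either side of $4m_t^2$. Coulomb effects at that point are not resummed.

The second observable is $\tau=\mathcal T_0/m_H\ll1$, where $\mathcal T_0$ is the 0-jettiness in the frame with $y_H=0$ [7]. This variable is used in several NNLO event generators [19].

The derivation uses soft-collinear effective theory with its usual assumption that hard, collinear and soft regions give the complete expansion. For the first observable only hard and collinear regions occur [20]. For $\tau$ we neglect Glauber exchange, as is done at leading power. The expansion parameter is $\lambda^2\sim1/N$, and $m_t\sim m_H$ is a hard scale.

## 3 One-loop amplitudes in the collinear limit

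Take three outgoing partons. Parton 1 has positive helicity, and partons 2 and 3 become collinear:

$$s_{23}=y\,m_H^2\to0,\qquad s_{12}\to x\,m_H^2,\qquad s_{13}\to\bar x\,m_H^2 .$$

Let $F$ be the LO value of $r(m_H^2)$. Let $\rho$ be the lowest-order FT amplitude divided by $F$ times the HTL amplitude. Table 1 defines four functions $\psi_k(x)$. The pair $g^-g^-$ is of higher order in $y$. All other cases follow from parity, charge conjugation and Bose symmetry.

| $k$ | partons $1;2\,3$ | HTL amplitude | $\rho-1$ | spinor factor of the difference | $(p,p')$ |
|---|---|---|---|---|---|
| 1 | $g^+;g^+g^+$ | $m_H^4/(\langle12\rangle\langle23\rangle\langle31\rangle)$ | $yx\bar x\,\psi_1$ | $[12][23][31]$ | $(1,1)$ |
| 2 | $g^+;g^+g^-$ | $[12]^3/([23][31])$ | $y\bar x\,\psi_2$ | $[12]^3\langle23\rangle\langle31\rangle$ | $(3,1)$ |
| 3 | $g^+;q^+\bar q^-$ | $[12]^2/[23]$ | $y\,\psi_3$ | $[12]^2\langle23\rangle$ | $(2,0)$ |
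| 4 | $\bar q^+;g^+q^-$ | $[12]^2/[13]$ | $\bar x\,\psi_4$ | $[12]^2\langle13\rangle$ | $(2,1)$ |

*Table 1: Helicity configurations. The squared modulus of the spinor factor is proportional to $x^p\bar x^{p'}$.*

We use the amplitudes of Ref. [21]. Set $(s,t,u)=(s_{12},s_{23},s_{13})/m_t^2$, so that $s+t+u=M$, and define

$$W_1(v)=\int_0^1 d\alpha\,\ln(1-\alpha\bar\alpha v),\qquad W_2(v)=\int_0^1 d\alpha\,\frac{\ln(1-\alpha\bar\alpha v)}{\alpha\bar\alpha},\qquad d_v=W_1(v)-W_1(M),$$

$$W_3(s,t,u)=\int_0^1 d\alpha\,\frac{su}{t+\alpha\bar\alpha su}\,\ln\frac{1-\alpha\bar\alpha M}{(1-\alpha\bar\alpha s)(1-\alpha\bar\alpha u)} .$$

For the quark amplitudes, $\rho=\mathcal F(s_{q\bar q}/m_t^2)/F$, where $F=\mathcal F(0)$ and

$$\mathcal F(v)=\frac{6}{M-v}\Big\{1+\frac{v\,d_v}{M-v}+\Big(\frac1{M-v}-\frac14\Big)\big[W_2(M)-W_2(v)\big]\Big\}.\tag{4}$$

For the gluon amplitudes,

$$\rho_{+++}=\frac{3}{FM}\Big\{2-\Big(\frac1M-\frac14\Big)\sum_{\rm cyclic}\big[W_2(t)-W_2(M)+W_3(s,t,u)\big]\Big\},$$

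$$\rho_{++-}=-\frac{3}{Fs^2}\big[b_2(s,t,u)+b_2(s,u,t)\big],$$

with

$$\begin{aligned}b_2(s,t,u)={}&\frac{s(u-s)}{s+u}+\frac{2ut(u+2s)}{(s+u)^2}\,d_t+\Big(1-\frac s4\Big)\Big[\frac{W_2(s)+W_2(M)}2-W_2(t)+W_3(s,t,u)\Big]\\&+s^2\Big[\frac2{(s+u)^2}-\frac1{2(s+u)}\Big]\big[W_2(t)-W_2(M)\big]+\frac{ut}{2s}\big[W_2(M)-2W_2(t)\big]\\&+\frac18\Big(s-12-\frac{4ut}s\Big)W_3(t,s,u).\end{aligned}$$

Let $\Omega=W_2(s)+W_2(u)-W_2(M)$. The identity $(1-\alpha\bar\alpha s)(1-\alpha\bar\alpha u)=1-\alpha\bar\alpha M+\alpha\bar\alpha(t+\alpha\bar\alpha su)$ gives, up to $O(t^2)$,

$$W_3(s,t,u)=-\Omega+\frac{2t}{su}(\Omega+sd_s+ud_u),\qquad W_3(s,u,t)=-\frac{ts}u\,d_s,\qquad W_3(t,s,u)=-\frac{tu}s\,d_u .$$

Inserting these expansions and setting $s=xM$, $u=\bar xM$, we obtain

$$\begin{aligned}\psi_1&=-\frac{3M(1-M/4)}{F\,su}E_1,&\qquad \psi_2&=-\frac{3M^2}{F\,s^2u}E_2,\\ \psi_3&=\frac{M\mathcal F'(0)}F\equiv h,&\qquad \psi_4&=\frac{\mathcal F(u)-F}{\bar xF},\end{aligned}\tag{5}$$

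where

$$E_1=-1+\frac{2\Omega}{su}+\frac{2-s}u\,d_s+\frac{2-u}s\,d_u,$$

$$\begin{aligned}E_2={}&\Big(1-\frac s4\Big)E_1+4-\frac s2-2W_1(M)+\Big(8-\frac s2\Big)\frac us\,d_u\\&+\Big(\frac12-\frac{4+u}s\Big)\big[W_2(u)-W_2(M)\big]-\frac{s^2}3\mathcal F'(0).\end{aligned}$$

These functions are exact in $m_t$ and regular at $x=0$ and $x=1$. Their series begin with

$$\begin{aligned}F&=1+\frac{7M}{120}+\frac{M^2}{168}+\dots,\\ F\psi_1&=-\frac M{20}-\frac{M^2}{560}+\frac{x\bar xM^3}{1260}+\dots,\\ F\psi_2&=\frac{M^2}{560}+\Big(\frac1{1400}-\frac{23\bar x}{50400}\Big)M^3+\dots,\\ F\psi_4&=\frac{11M}{120}+\Big(\frac1{105}+\frac{11\bar x}{840}\Big)M^2+\Big(\frac1{800}+\frac{29\bar x+37\bar x^2}{16800}\Big)M^3+\dots\end{aligned}\tag{6}$$

The soft limit $x\to1$ involves two constants, $h=\psi_4(1)$ and

$$\phi=\psi_1(1)+\psi_2(1)=\frac1F\Big[\frac32-\frac{36}M+\frac{27W_1(M)}M-\frac{36W_2(M)}{M^2}\Big].\tag{7}$$

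## 4 Factorization of the top-mass effects

Multiply the HTL vertex by $r(q^2)$, with $q$ the Higgs momentum. For an on-shell Higgs boson this theory gives exactly $R\,d\sigma_{\rm HTL}$. We match it and the FT onto the operator basis of Ref. [22], and denote the difference of the hard coefficients by $\delta C$.

Operators with one collinear field per beam direction are fixed by the two-gluon amplitude, including those with derivatives. The two theories have the same two-gluon amplitude for every $q^2$. Hence $\delta C=0$ for all these operators, to all orders in $\alpha_s$. Explicit soft fields enter the operators only from $O(\lambda^3)$ [23].

The difference therefore begins with three collinear fields [22]:

- At $O(\lambda)$, angular momentum and chirality allow only a quark–gluon pair opposite an antiquark, and its conjugate. This is $k=4$.
- At $O(\lambda^2)$, only operators that interfere with the leading one matter. They have one gluon on one side. On the other side they have either two fields and a transverse derivative ($k=1,2,3$) or three fields.

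Through $O(\lambda^2)$, all other products of an amplitude and a conjugate amplitude vanish. The $O(\lambda)$ operator cannot interfere with the leading one, because their collinear sectors carry different quark numbers. An $O(\lambda)$ soft-gluon interaction does not change this. One soft-quark interaction leaves a single soft quark field, whose matrix element is zero. If each collinear sector contributes one power of $\lambda$, each has an odd number of transverse indices and vanishes on azimuthal integration.

Thus $\Delta\sigma$ starts at $O(\lambda^2)$, so corrections to the phase space and the measurement are of higher order. Soft gluons couple only through Wilson lines. For Eq. (3) we obtain

$$\begin{aligned}\tilde\Delta_{gj}&=2\,{\rm Re}\big[C^{(0)*}\,\delta C^{(2)}\otimes\mathcal B_{gj}\big]+|C^{(0)}|^2\,\mathcal B^{\rm dec}_{gj},\\ \tilde\Delta_{qj}&=C^{(1)}_{\rm FT}\otimes\mathcal B_{qj}\otimes C^{(1)*}_{\rm FT}-R\;C^{(1)}_{\rm HTL}\otimes\mathcal B_{qj}\otimes C^{(1)*}_{\rm HTL}.\end{aligned}\tag{8}$$

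Superscripts on $C$ give the power of $\lambda$, and $\otimes$ denotes integration over momentum fractions. The collinear functions $\mathcal B$ live at the single scale $\mu_c^2=m_H^2e^{-L}$. The function $\mathcal B^{\rm dec}$ contains one insertion of the $O(\alpha_s/m_t^2)$ gluon self-interactions left by decoupling the top quark. For $\tau$, the same structure is multiplied by the leading-power soft function and by the beam function of the other beam.

An endpoint divergence in Eq. (8) would mean that a parton leaving the hard vertex can become soft without further suppression. That region would be an $O(\lambda^2)$ contribution with an explicit soft field or a subleading soft interaction. The enumeration above shows that there is none, so the integrals converge. In the HTL alone such contributions do exist, but they multiply $C^{(0)}$ and cancel in Eq. (1).

The operators with three fields on one side, and $\mathcal B^{\rm dec}$, first contribute at NNLO. They carry the same Sudakov factor as the other terms in $\tilde\Delta_{gj}$. At NLL we therefore need only the four functions in Eq. (5) and their evolution.

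## 5 Resummation

We obtain the anomalous dimension from unitarity, following Ref. [24], and diagonalize it in partial waves as in Ref. [25]. Kernels of this kind are familiar from light-ray and subleading-power operators [23, 26]. We derive them in the form needed here.

The one-loop correction to a difference amplitude of Table 1 has a hard and a collinear part. The collinear part is proportional to $(-s_{23})^{-\epsilon}$, so its two-particle cut in $s_{23}$ determines it.

In the rest frame of the pair, the spinor factor times the Jacobi polynomial $P_n^{(p',p)}(2x-1)$ is a Wigner function of spin $J=n+(p+p')/2$. The cut is diagonal in $J$. Write the tree amplitude for the rescattering of the pair as $g_s^2\,m(\alpha)$, with $\alpha=\sin^2(\theta/2)$, and let $c_{kl}=-2\,\mathbf T_k\cdot\mathbf T_l$. The phase shift is then $\pi a(-c_{23}/\epsilon+K_J)$, and the collinear part is

$$a\Big(\frac{\mu^2}{-s_{23}}\Big)^{\epsilon}\Big[-\frac{c_{23}}{\epsilon^2}+\frac{K_J}\epsilon+O(1)\Big],\qquad K_J=\int_0^1d\alpha\Big[m(\alpha)\,d^J(\alpha)-\frac{c_{23}}\alpha\Big].\tag{9}$$

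The $c_{23}$ terms occur only in diagonal entries. For three partons in a colour singlet, $c_{kl}=2C_F-C_A$ for a $q\bar q$ pair and $c_{kl}=C_A$ otherwise.

For a pair of total helicity $\sigma$, $d^J=\bar\alpha^{\sigma}P^{(0,2\sigma)}_{J-\sigma}(1-2\alpha)$. For $g^+g^-\leftrightarrow q\bar q$, it is $\sqrt{(J+2)/(J-1)}\,\alpha^{1/2}\bar\alpha^{3/2}P^{(1,3)}_{J-2}(1-2\alpha)$. Rodrigues' formula then gives the integrals in Table 2.

| transition | $m(\alpha)$ | $K_J$ |
|---|---|---|
| $g^+g^+$ | $C_A/\alpha$ | $-2C_AH_J$ |
| $g^+g^-$ | $C_A\bar\alpha^2\big(\frac1\alpha-\frac1{\bar\alpha}\big)$ | $-C_A\Big[H_{J-2}+H_{J+2}+\frac{6(-1)^J}{(J-1)J(J+1)(J+2)}\Big]$ |
| $q\bar q$ | $(2C_F-C_A)\frac{\bar\alpha}\alpha-2n_f\bar\alpha$ | $-(2C_F-C_A)(H_{J-1}+H_{J+1})-\frac23n_f\delta_{J1}$ |
| $g^+g^-\leftrightarrow q\bar q$ | $-\sqrt{n_fC_A\,\alpha\bar\alpha^3}\big(\frac1\alpha-\frac1{\bar\alpha}\big)$ | $-\sqrt{\frac{n_fC_A}{(J-1)(J+2)}}\Big[1-\frac{2(-1)^J}{J(J+1)}\Big]$ |
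| $g^+q^-$ | $\bar\alpha^{3/2}\big(\frac{C_A}\alpha-\frac{2C_F-C_A}{\bar\alpha}\big)$ | $-C_A(H_n+H_{n+3})-\frac{2(2C_F-C_A)(-1)^n}{(n+1)(n+2)(n+3)}$ |

*Table 2: Rescattering in the antisymmetric octet channel (first four rows) and the triplet channel (last row). $H_n$ is the harmonic number. In the first row the crossed term has been combined with the symmetry factor. The $q\bar q$ state is summed over flavours and over its two helicity assignments.*

For initial-state radiation $x$ lies outside $[0,1]$, so we need $K$ as an integral operator. Define

$$\begin{aligned}V_{pp'}\psi&=\int_0^1\frac{d\alpha}\alpha\Big[2\psi(x)-\bar\alpha^p\psi(\bar\alpha x)-\bar\alpha^{p'}\psi(1-\bar\alpha\bar x)\Big],\\ X_p\psi&=\int_0^1d\alpha\,\alpha\bar\alpha^{p-2}\,\psi(1-\alpha x),\\ G_p\psi&=\frac1{p\,x^p\bar x}\Big[(1-x^p)\int_0^xdv\,v^p\psi(v)+x^p\int_x^1dv\,(1-v^p)\psi(v)\Big].\end{aligned}\tag{10}$$

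Each operator preserves polynomial degree and is symmetric with the weight $x^p\bar x^{p'}$, where $p'=1$ for $X_p$ and $G_p$. Each is therefore diagonal on the Jacobi polynomials. The coefficient of $x^n$ gives the respective eigenvalues

$$H_{n+p}+H_{n+p'},\qquad \frac{(-1)^n(n+1)!\,(p-2)!}{(n+p)!},\qquad\frac1{(n+1)(n+p+1)}.$$

For the mixing we also need

$$\Pi\psi=3\int_0^1dv\,v^2\psi,\qquad I\psi=(1-\Pi)\int_0^xdv\,\psi,\qquad I^\dagger\psi=\frac1{x^3\bar x}\int_x^1dv\,v^2(1-\Pi)\psi .$$

These satisfy $IP^{(1,3)}_{J-2}=P^{(0,2)}_{J-1}/(J+2)$ and $I^\dagger P^{(0,2)}_{J-1}=P^{(1,3)}_{J-2}/(J-1)$. In the sum over states, $\psi_2$ and $\psi_3$ have the weights $C_Ax^3\bar x$ and $n_fx^2$. Table 2 is then equivalent to

$$\begin{aligned}(K\psi)_1&=-C_AV_{11}\psi_1,\\ (K\psi)_2&=-C_A\big[V_{31}-3G_3(1-2X_3)\big]\psi_2-n_f(1-2X_3)I^\dagger\psi_3,\\ (K\psi)_3&=-\big[(2C_F-C_A)V_{20}+\tfrac23n_f\Pi\big]\psi_3-C_AI(1-2X_3)\psi_2,\\ (K\psi)_4&=-\big[C_A(V_{21}-2G_2)+2(2C_F-C_A)G_2X_2\big]\psi_4 .\end{aligned}\tag{11}$$

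These expressions are continued in $x$ with the prescriptions $s_{12}+i0$ and $s_{13}+i0$.

The poles of the complete one-loop correction are universal [27]:

$$-a\sum_{k<l}\frac{c_{kl}}{\epsilon^2}\Big(\frac{\mu^2}{-s_{kl}}\Big)^\epsilon-\frac a\epsilon\sum_k\gamma_k .$$

Subtracting Eq. (9) leaves the poles of the hard coefficient. With $i$ the flavour of parton 1, and with the couplings included in $C$, they imply

$$\begin{aligned}\frac{dC}{d\ln\mu^2}&=-a(\mu)\Big[2C_i\ln\frac{\mu^2}{-m_H^2}+\gamma_i+\mathcal G\Big]C,\\ \mathcal G&=K+\gamma_2+\gamma_3-c_{12}\ln x-c_{13}\ln\bar x .\end{aligned}\tag{12}$$

The sign of the mixing entry depends on phase conventions, and we fix it as follows. The HTL amplitudes have the form of Table 1 with $(\psi_1,\psi_2,\psi_3)\propto(1/(x\bar x),1/\bar x,1)$. Their coefficient is $g_sC^{(0)}$, so this must be an eigenvector of $\mathcal G$ with eigenvalue $\beta_0$. Direct integration gives

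$$V_{11}\frac1{x\bar x}=-\frac{\ln x\bar x}{x\bar x},\qquad \big[V_{31}-3G_3(1-2X_3)\big]\frac1{\bar x}=-\frac{\ln x\bar x}{\bar x},\qquad I(1-2X_3)\frac1{\bar x}=-\ln x\bar x-\frac{13}6 .$$

The condition holds in all three components with the sign shown. For the HTL part of $k=4$ we similarly find

$$\mathcal G\,\frac1{\bar x}=\Big[\gamma_g+\gamma_q+2(C_A-C_F)\ln\frac{\bar x}x\Big]\frac1{\bar x}.\tag{13}$$

We now evolve the hard coefficients from $m_H$ to $\mu_c$. Let $a_l$ be $\alpha_s/(4\pi)$ at $\mu^2=m_H^2e^{-l}$, and set

$$w=\int_0^Ldl\,a_l,\qquad \psi^w=e^{w\mathcal G}\psi,\qquad Q^w(x)=\Big|\bar x\,e^{w\mathcal G}\Big(\psi_4+\frac1{\bar x}\Big)\Big|^2-\Big|\bar x\,e^{w\mathcal G}\frac1{\bar x}\Big|^2 .$$

At $\mu_c$ the collinear functions contain no large logarithms, so at NLL they are given by one emission. Per unit $|y|$ and in units of $a$, the HTL emission rates are

$$gg:\ \frac{2C_A(z^4+1+\bar z^4)}{z\bar z\,|y|},\qquad gq:\ \frac{2C_F(1+\bar z^2)}{z\,|y|},\qquad qg:\ \frac{2C_F}{\bar z},\qquad q\bar q:\ 4C_F^2\bar z^2 .$$

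Each term in a numerator belongs to one helicity configuration and is multiplied by its $|\rho|^2-1$. The incoming member of the pair has the fraction $x=1/z$, and $y<0$.

The kinematics give $\bar z_1=|y|(1+z)/2$, $p_T^2=|y|\bar z\,m_H^2$ and $\tau=z|y|$. The Laplace integral therefore yields a factor $1/\omega$, with $\omega=(1+z)/2+\nu\bar z$ for Eq. (3) and $\omega=z$ for $\tau$. With $x=1/z$ we obtain

$$\begin{aligned}D_{gg}&=\frac{4C_A}\omega\,e^{\beta_0w}\,{\rm Re}\Big[z\,\psi^w_1(x)+\frac{\psi_2^w(x)-\bar z^3\psi_2^w(\bar x)}{z^2}\Big],&\quad D_{qg}&=\frac{2C_F}{\omega\bar z}\,Q^w(x),\\ D_{gq}&=-\frac{4C_F}{\omega z}\,e^{\beta_0w}\,{\rm Re}\big[\psi_3^w(x)+\bar z^2\psi_3^w(\bar x)\big],&\quad D_{q\bar q}&=\frac{4C_F^2\bar z^2}\omega\,Q^w(\bar x).\end{aligned}\tag{14}$$

The factor $e^{\beta_0w}$ is the evolution of the conjugate HTL amplitude. Charge-conjugate entries are equal, and all others vanish.

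It remains to collect the cusp terms, which NLL accuracy requires at two loops:

$$\Gamma_l=4a_l(1+\kappa a_l),\qquad \kappa=\Big(\frac{67}9-\frac{\pi^2}3\Big)C_A-\frac{10}9n_f .$$

Eq. (12) contributes the factor $\exp[-C_i\int_0^Ldl\,l\,\Gamma_l+2\gamma_iw]$. The parton densities obey $df/d\ln\mu^2=2aP\otimes f$. Expressing them at the scale $m_H$ gives $\exp[C_iL\int_0^Ldl\,\Gamma_l-2\gamma_iw]$ for the first beam and $e^{-2wP}$ for the second. Our main result is therefore

$$\boxed{\;\tilde\Delta^{\rm NLL}_{ij}=a\,e^{S_i(L)}\sum_k\Big[D_{ik}(w)\otimes\big(e^{-2wP}\big)_{kj}\Big](z),\qquad S_i(L)=C_i\int_0^Ldl\,(L-l)\,\Gamma_l\;}\tag{15}$$

Here $\otimes$ is the Mellin convolution in $z$. Up to powers of $1/N$, the omitted terms are of order $a^2(aL)^n\,e^{S_i}$.

For 0-jettiness we keep the densities at $\mu_c$ and evolve the leading-power soft function [7] from $m_He^{-L}$ to $\mu_c$. This gives

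$$\begin{aligned}N\int d\tau\,e^{-N\tau}\frac{d\Delta\sigma}{dy_H\,d\tau}={}&a\,\sigma_0\sum_{i,j}\exp\Big[-C_i\int_0^{2L}dl\,\min(l,2L-l)\,\Gamma_l+2\gamma_iw\Big]\\&\times f_i(x_1,\mu_c)\,\big[D_{ij}(w)\otimes f_j(\mu_c)\big](x_2)+(x_1\leftrightarrow x_2).\end{aligned}\tag{16}$$

The terms with $i=q$ carry the quark Sudakov factor. Multiplying the NNLO mass effect by an overall gluon Sudakov factor therefore misses some of its leading logarithms.

## 6 Results

We first expand Eq. (15) as $\tilde\Delta_{ij}=\sum_na^n\tilde\Delta_{ij}^{(n)}$. Let $D_n$ be the $n$-th derivative of $[D(w)\otimes e^{-2wP}]_{ij}$ at $w=0$. It follows from Eqs. (5), (11) and (14) by integration. Using $w=aL+\frac12\beta_0a^2L^2+\dots$, we find

$$\begin{aligned}\tilde\Delta^{(1)}_{ij}&=D_0,\\ \tilde\Delta^{(2)}_{ij}&=2C_iD_0L^2+D_1L+Z,\\ \tilde\Delta^{(3)}_{ij}&=2C_i^2D_0L^4+\Big(2C_iD_1+\tfrac23\beta_0C_iD_0\Big)L^3\\&\quad+\Big(2C_iZ+2\kappa C_iD_0+\tfrac12\beta_0D_1+\tfrac12D_2\Big)L^2+O(L).\end{aligned}\tag{17}$$

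The function $Z(\nu,z)$ is the non-logarithmic NNLO term. It is determined by NNLO calculations such as Ref. [5], and we do not compute it. The $L^4$ and $L^3$ terms at N³LO need no such input. They hold for every $z$, with exact $m_t$ dependence.

To compare with published results we take $z\to1$, with $M<4$. Let $\hat\Delta_{ij}(L_1,L_2)$ be $N_1N_2$ times the Laplace transform in both $\bar z_1$ and $\bar z_2$, integrated over $p_T$. Every region scales homogeneously in each of these variables, so each order of $\hat\Delta_{ij}$ is a polynomial in $L_1$ and $L_2$. Applying Eq. (15) to each beam in turn gives

$$\hat\Delta_{ij}=a\,d_{ij}\,e^{S_i(L_1)+S_j(L_2)}\sum_{n\ge0}a^n\,\mathcal P_n(L_1,L_2),\qquad d_{gg}=4C_A\phi,\quad d_{gq}=d_{qg}=-4C_Fh .\tag{18}$$

Here $\mathcal P_0=1$, and $\mathcal P_n$ has degree at most $n$ in each variable. The coefficients of $L_1^n$ and of $L_2^n$ are fixed at NLL. They include all terms of total degree $2n$ and $2n-1$.

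To find them we need $\mathcal G$ at large $\xi=-\ln\bar x$. Among the operators in $K$, only $V_{pp'}$ raises the power of $\xi$. The region $\bar x\ll\alpha\ll1$ gives $V\psi\to\int_0^\xi d\xi'\,[\psi(\xi)-\psi(\xi')]$. At leading logarithmic order we therefore have

$$\mathcal G\,\xi^n\simeq\Big(c_{13}-c_{23}+\frac{c_{23}}{n+1}\Big)\xi^{n+1},\qquad e^{w\mathcal G}\,1\simeq{}_1F_1\Big(\frac{c_{13}}{c_{13}-c_{23}};1;(c_{13}-c_{23})\,w\xi\Big).\tag{19}$$

For $c_{13}=c_{23}$ this becomes $I_0(2\sqrt{c_{13}w\xi})$. The Laplace transform replaces $\xi$ by $L_2$.

The other factors in Eq. (15) combine into $e^{w(u_0+c_0L_2)}$, with the constants in Table 3. They come from $\gamma_2+\gamma_3$, from the conjugate amplitude, and from $P_{jj}\to-2C_jL_2+\gamma_j$. For $i=q$, the most singular part of $\xi^n/\bar x$ evolves multiplicatively to this accuracy, as in Eq. (13).

| $ij$ | function | $c_{13}$ | $c_{23}$ | $p'$ | $c_0$ | $u_0$ | $b$ |
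|---|---|---|---|---|---|---|---|
| $gg$ | $\psi_1+\psi_2$ | $C_A$ | $C_A$ | 1 | $4C_A$ | $\beta_0$ | $B_\phi/\phi$ |
| $gq$ | $\psi_3$ | $C_A$ | $2C_F-C_A$ | 0 | $4C_F$ | $\beta_0$ | $B_3/h$ |
| $qg$ | $\psi_4$ | $2C_F-C_A$ | $C_A$ | 1 | $2C_A+2C_F$ | $3C_F$ | $B_4/h$ |

*Table 3: Constants for the limit $z\to1$. The quantities $B$ are defined in Eq. (22).*

The double logarithms of the mass effect are thus, to all orders,

$$\hat\Delta_{gg}\simeq4aC_A\,\phi\;e^{2aC_A(L_1+L_2)^2}\,I_0\big(2\sqrt{aC_AL_1L_2}\big),\tag{20}$$

$$\hat\Delta_{gq}\simeq-4aC_F\,h\;e^{2a(C_AL_1^2+C_FL_2^2+2C_FL_1L_2)}\;{}_1F_1\Big(\frac{C_A}{2(C_A-C_F)};1;2a(C_A-C_F)L_1L_2\Big).\tag{21}$$

Eq. (21) is determined twice, by the second and third rows of Table 3. The two derivations use different operators and different kernels. They agree by Kummer's identity ${}_1F_1(A;1;Y)=e^Y{}_1F_1(1-A;1;-Y)$, which checks Eq. (8) at every order.

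The next logarithms depend on the values of $K\psi$ at $x=1$. We write $B_\phi=(K\psi)_1+(K\psi)_2$ and $B_{3,4}=(K\psi)_{3,4}$ at that point. Eq. (11) gives

$$\begin{aligned}B_\phi&=-C_A\Big\{\phi+\int_0^1dx\Big[\frac{\phi-x\psi_1-x^3\psi_2}{\bar x}-3x^2(2x-1)\psi_2\Big]\Big\},\\ B_3&=\Big(\tfrac32C_A-3C_F-\tfrac23n_f\Big)h-C_A\int_0^1dx\,x^2(2x-1)\psi_2,\\ B_4&=-C_A\Big\{h+\int_0^1dx\Big[\frac{h-x^2\psi_4}{\bar x}-2x^2\psi_4\Big]\Big\}-2(2C_F-C_A)\int_0^1dx\,x\bar x\,\psi_4 .\end{aligned}\tag{22}$$

At second order we need two more limits. For regular $\psi$,

$$V_{pp'}(\xi\psi)=\big(\tfrac12\xi^2+p'\xi\big)\psi(1)+O(1),\qquad I^\dagger(\xi\psi)=\xi\,\psi(1)+O(1),$$

while $X_p$, $G_p$, $I$ and $\Pi$ give finite values. The factor multiplying $e^{w(u_0+c_0L_2)}$ is then

$$1+w(c_{13}L_2+b)+\frac{w^2}2c_{13}\Big[\Big(c_{13}-\frac{c_{23}}2\Big)L_2^2+(b-p'c_{23}-\chi)L_2+O(1)\Big]+\dots$$

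Here $\chi=n_fh/\phi$ in the $gg$ channel, and $\chi=0$ otherwise. With $c=c_0+c_{13}$ and $U=u_0+b$, this yields

$$\begin{aligned}\mathcal P_1&=cL_1L_2+U_{ij}L_1+U_{ji}L_2+\dots,\\ \mathcal P_2&=\Big(\frac{c^2}2-\frac{c_{13}c_{23}}4\Big)L_1^2L_2^2+T_{ij}L_1^2L_2+T_{ji}L_1L_2^2+\dots,\\ T&=c\,U+\frac{\beta_0c}2-\frac{c_{13}}2\big(b+p'c_{23}+\chi\big).\end{aligned}\tag{23}$$

The inclusive partonic cross section follows by setting $L_1=L_2$. Let $\delta=1-m_H^2/\hat s$ and $\ell=\ln\delta$. The inverse transform is $L^n/N^2\to\delta\,[(-\ell)^n+n(-\ell)^{n-1}+\dots]$. We normalize to the LO coefficient in the FT and write the mass effect as $\sum_n(\alpha_s/\pi)^n\Delta^{(n)}_{ij}$. For $C_A=3$ and $C_F=4/3$, to first order in $\delta$,

$$\begin{aligned}\Delta^{(1)}_{gg}&=3\phi\,\delta,&\quad \Delta_{gg}^{(2)}&=\delta\Big\{\frac{81}4\phi\,\ell^2-\Big[(57-n_f)\phi+\frac32B_\phi\Big]\ell+O(1)\Big\},\\ \Delta^{(1)}_{qg}&=-\frac43h\,\delta,&\quad \Delta^{(2)}_{qg}&=\delta\Big\{-\frac{17}3h\,\ell^2+\Big[\Big(\frac{49}3-\frac{2n_f}9\Big)h+\frac{B_3+B_4}3\Big]\ell+O(1)\Big\}.\end{aligned}\tag{24}$$

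We validate these expressions against the diagrammatic calculation of Harlander and Ozeren [13]. Through $O(M^3)$, Eqs. (6) and (22) give

$$\begin{aligned}\phi&=-\frac M{20}+\frac{7M^2}{2400}+\frac{1697M^3}{2016000},&\quad h&=\frac{11M}{120}+\frac{421M^2}{100800}+\frac{5573M^3}{12096000},\\ B_\phi&=\frac{3M}{10}-\frac{27M^2}{1400}-\frac{19M^3}{3600},&\quad B_3&=\Big(\frac12-\frac{2n_f}3\Big)h-\frac{M^2}{1120}-\frac{569M^3}{2016000},\\ &&\quad B_4&=-\frac{97}{18}h+\frac{11M^2}{540}+\frac{23237M^3}{9072000}.\end{aligned}\tag{25}$$

The NLO terms in Eq. (24) agree with Ref. [13]. That reference factors out only the LO form factor. At NNLO we must therefore add the $O(\alpha_s)$ term of $R/F^2$ times the NLO cross section in the HTL. Its $\delta\,\ell$ term vanishes in the $qg$ channel. In the $gg$ channel it is

$$36\Big(\frac{34M}{135}+\frac{3553M^2}{113400}+\frac{917641M^3}{190512000}\Big)\delta\,\ell .$$

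The resulting coefficients are listed in Table 4. All of them agree exactly with Section 4 of Ref. [13]. The entries at $M^2$ and $M^3$ test the nonlocal parts of Eq. (11), including the gluon–quark mixing.

| channel, order | $\delta\,\ell^2$ | $\delta\,\ell$ |
|---|---|---|
| $gg$, $M$ | $-\frac{81}{80}$ | $\frac{172}{15}-\frac{n_f}{20}$ |
| $gg$, $M^2$ | $\frac{189}{3200}$ | $\frac{49927}{50400}+\frac{7n_f}{2400}$ |
| $gg$, $M^3$ | $\frac{15273}{896000}$ | $\frac{5644979}{42336000}+\frac{1697n_f}{2016000}$ |
| $qg$, $M$ | $-\frac{187}{360}$ | $\frac{4367}{3240}-\frac{11n_f}{270}$ |
| $qg$, $M^2$ | $-\frac{7157}{302400}$ | $\frac{26401}{388800}-\frac{421n_f}{226800}$ |
| $qg$, $M^3$ | $-\frac{94741}{36288000}$ | $\frac{2460599}{326592000}-\frac{5573n_f}{27216000}$ |

*Table 4: NNLO coefficients predicted by Eq. (24), in the normalization of Ref. [13].*

At N³LO, Eqs. (18) and (23) give the new terms

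$$\Delta^{(3)}_{gg}=\delta\Big\{\frac{4347}{64}\phi\,\ell^4-\frac3{16}\Big[\Big(2243-\frac{146}3n_f\Big)\phi+51B_\phi-3n_fh\Big]\ell^3+O(\ell^2)\Big\},\tag{26}$$

$$\Delta^{(3)}_{qg}=\delta\Big\{-\frac{193}{16}h\,\ell^4+\frac1{12}\Big[\Big(\frac{17243}{18}-\frac{508}{27}n_f\Big)h+\frac{31}2B_3+\frac{103}6B_4\Big]\ell^3+O(\ell^2)\Big\}.\tag{27}$$

They are exact in $m_t$ through Eqs. (5), (7) and (22). The term proportional to $h$ in Eq. (26) is new in structure: the quark amplitude enters the two highest $gg$ logarithms for the first time at this order.

For $n_f=5$ and the ratio $M=12/23$ used in Ref. [5], the series in Eq. (25) give

$$\Delta^{(3)}_{gg}\simeq\delta\,(-1.7\,\ell^4+8.1\,\ell^3),\qquad \Delta^{(3)}_{qg}\simeq\delta\,(-0.59\,\ell^4+3.0\,\ell^3).$$

These terms describe the threshold limit. They are not an estimate of the mass effect in the total hadronic cross section, which also receives contributions from hard wide-angle radiation.

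## 7 Summary

We have studied the part of the top-mass dependence of gluon fusion that rescaling with the form factor cannot reproduce. In the collinear limit it comes from operators with at least three fields, and it factorizes without endpoint divergences. Eqs. (15) and (16) resum it at NLL in all partonic channels, with the exact top-quark loop.

At N³LO this fixes the two highest logarithms of the differential mass effect, and the third in terms of NNLO data. At the inclusive threshold we obtained the double logarithms to all orders in closed form, and the two highest N³LO coefficients explicitly. The NNLO expansion matches the published logarithms through $1/m_t^6$, and two separate derivations of the $qg$ double logarithms agree at every order.

The lower logarithms at N³LO remain open. So does the region of hard wide-angle radiation, which requires the three-loop $H$+jet amplitudes with a massive top quark.
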